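\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=16.3cm,textheight=23.4cm,centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Id}{\operatorname{Id}}
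\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}

\title[A Short Classification of Simple Novikov Algebras]
{A Short Proof of the Classification of Simple\\
Novikov Algebras and Their Irreducible Bimodules\\
in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Liu, Pei and Xia
classifying the finite-dimensional simple Novikov algebras over an
algebraically closed field of characteristic $p>2$ and their irreducible
bimodules. Each such algebra of dimension greater than one contains a
canonical line, and the characteristic polynomial of left multiplication by
a generator of this line determines the multiplication table. The same
argument classifies the simple algebras in characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

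Novikov algebras go back to the work of Gelfand and Dorfman on Hamiltonian
operators~\cite{GD} and of Balinsky and Novikov on Poisson brackets of
hydrodynamic type~\cite{BN}. Over an algebraically closed field of
characteristic zero, the only finite-dimensional simple one is the field
itself~\cite{Zel}. In characteristic $p>2$, Osborn~\cite{Os92} and
Xu~\cite{Xu96} proposed a list with two parameters in each dimension $p^n$,
and Xu determined the finite-dimensional irreducible bimodules over the
algebras on it.

All these examples come from the twisted Gelfand--Dorfman
construction~\cite{GD,Fil,Xu97}. Given a commutative associative algebra
$\cA$, a derivation $\partial$ and an element $a\in\cA$, it produces the
Novikov algebra $\cA(\partial,a)$ with product
\begin{equation}\label{eq:GD}
 f\circ g=f\bigl(\partial(g)+ag\bigr).
\end{equation}
Zhelyabin and Zakharov~\cite{ZZ} showed that every finite-dimensional simple
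Novikov algebra over an algebraically closed field of positive
characteristic arises in this way. The result was extended to other fields
in~\cite{PZ}, and isomorphisms were studied in~\cite{PZZ}. Building on this
work, Liu, Pei and Xia~\cite{LPX} found that the earlier list is incomplete
for $n\ge2$ and obtained the full classification. They also report an
unpublished classification by Pozhidaev and his collaborators, which we have
not seen. Our purpose is to give a simpler proof of the main theorems
of~\cite{LPX}, starting from the Novikov identities.

Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$.
We assume $p>2$ whenever the following algebras $\cN(\alpha,\beta)$ are
involved. Let $\OO(1;n)$ be the divided-power algebra with basis $x^{(i)}$,
$0\le i<p^n$, and derivation $\delta:x^{(i)}\mapsto x^{(i-1)}$. For $n\ge0$,
$\alpha\in\kk^n$ and $\beta\in\kk$, where $\beta=1$ if $n=0$, set
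\[
 b_{\alpha,\beta}=\sum_{j=1}^n\alpha_jx^{(p^j-2)}+\beta x^{(p^n-1)},
 \qquad
 \cN(\alpha,\beta)=\OO(1;n)(\delta,b_{\alpha,\beta}).
\]

\begin{theorema}[\cite{LPX}; Theorem~\ref{thm:A} below]
Let $p>2$.
\begin{enumerate}
\item Up to isomorphism, the finite-dimensional simple Novikov algebras over
$\kk$ are exactly the algebras $\cN(\alpha,\beta)$.
\item For fixed $n$, one has $\cN(\alpha,\beta)\cong\cN(\alpha',\beta')$
precisely when some $c\in\kk^\times$ satisfies
\begin{equation}\label{eq:scaling}
 \alpha'_j=c^{p^j-1}\alpha_j\quad(1\le j\le n),\qquad \beta'=c^{p^n}\beta.
\end{equation}
\end{enumerate}
\end{theorema}

The proof in~\cite{LPX} quotes the structure theorem of~\cite{ZZ} and the
isomorphism criterion of~\cite{PZZ}. It brings $\partial$ to the form
$\delta$ by a Jordan decomposition and an induction, determines the group of
transformations preserving that form, and uses the group to remove the
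coefficients of $a$ one at a time.

We replace this reduction by a single canonical choice. A simple Novikov
algebra of dimension greater than one has a \emph{normalized} element $e$,
unique up to a scalar. In the Taylor coordinates attached to $e$, the
product is
\[
 f\circ g=f\,K_P(g)\qquad(f,g\in\OO(1;n)),
\]
where $K_P$ is the companion matrix of the characteristic polynomial $P$ of
left multiplication by $e$. Thus $P$, up to scaling, is a complete
invariant, and Theorem~A follows on computing it for $\cN(\alpha,\beta)$. No
structure theorem is quoted, and no coordinate changes remain to be
analysed. The case $p=2$ takes only a few more lines
(Corollary~\ref{cor:all-p}).

The element $s_\alpha$ and the polynomial $P_{\alpha,\beta}$ used below
already appear in~\cite[Proposition~4.7]{LPX}. There the polynomial is found
by a recursive determinant computation, and the fact that it separates the
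normal forms is deduced from Theorem~A. What we add is the intrinsic
description of $\kk s_\alpha$ and a direct proof that the polynomial
determines an arbitrary simple algebra.

For $\lambda\in\kk$, let $\cM(\alpha,\beta,\lambda)$ be the space $\OO(1;n)$
with the following left and right actions of $f\in\cN(\alpha,\beta)$:
\begin{equation}\label{eq:module}
 \ell(f)v=f\bigl(\delta(v)+\lambda v\bigr),\qquad
 r(f)v=v\bigl(\delta(f)+b_{\alpha,\beta}f\bigr).
\end{equation}

\begin{theoremb}[\cite{LPX}; Theorem~\ref{thm:B} below]
Let $p>2$, and fix $\cN(\alpha,\beta)$.
\begin{enumerate}
\item Up to isomorphism, its nontrivial irreducible bimodules are exactly
the $p^n$-dimensional bimodules $\cM(\alpha,\beta,\lambda)$,
$\lambda\in\kk$.
\item Distinct values of $\lambda$ give nonisomorphic bimodules.
\end{enumerate}
\end{theoremb}

Bimodules are not assumed to be finite-dimensional. Our proof of Theorem~B
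is a condensed form of the one in~\cite{LPX}, whose method goes back
to~\cite{Os95,Xu96,Xu01}.

In Section~\ref{sec:GD} we fix notation and prove the structure theorem.
Section~\ref{sec:normalization} constructs the companion form. Theorem~A is
proved in Section~\ref{sec:classification} and Theorem~B in
Section~\ref{sec:bimodules}.

\section{Twisted Gelfand--Dorfman construction}\label{sec:GD}

Commutative associative algebras and their subalgebras are unital. An
element of such an algebra also stands for the operator of multiplication by
it, as in $\partial+a$ or $f\partial$. The maximal ideal of any local
algebra under discussion is denoted by $\mm$.

\subsection{Divided-power algebras}

Put $q=p^n$. The commutative associative algebra $\OO=\OO(1;n)$ has basis
$1=x^{(0)},x=x^{(1)},\dots,x^{(q-1)}$, with product and derivation
\[
 x^{(i)}x^{(j)}=\binom{i+j}{i}x^{(i+j)},\qquad
 \delta(x^{(i)})=x^{(i-1)}\qquad(0\le i,j<q).
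\]
Here $x^{(i)}=0$ if $i<0$ or $i\ge q$. In particular $\OO(1;0)=\kk$. Write
$z=x^{(q-1)}$, and let $F^i$ be the span of the $x^{(j)}$ with $j\ge i$.
Then $F^iF^j\subseteq F^{i+j}$, $F^q=0$, and $\OO$ is local with $\mm=F^1$.

Since $\binom{q-1}{i}=(-1)^i$ in $\kk$ for $0\le i<q$, multiplying an
element of $x^{(i)}+F^{i+1}$ by $x^{(q-1-i)}$ gives $(-1)^iz$. Hence
\begin{equation}\label{eq:socle}
 \{f\in\OO:\mm f=0\}=\kk z.
\end{equation}

Call a linear operator $D$ on $\OO$ \emph{lowering} if
$D(x^{(i)})\in x^{(i-1)}+F^i$ for $1\le i<q$. The operator $\delta$ is
lowering, and if $D$ is lowering, so are $D+a$ and $sD$ for all $a\in\OO$
and $s\in1+\mm$. Another example is the \emph{companion operator} of a monic
polynomial $P=X^q+\sum_{i<q}c_iX^i$, defined by
\begin{equation}\label{eq:companion}
 K_P(x^{(i)})=x^{(i-1)}-c_iz\qquad(0\le i<q).
\end{equation}
Its matrix is a companion matrix, with characteristic polynomial $P$. Note
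that $K_{P-\beta}=K_P+\beta z$ for $\beta\in\kk$.

\begin{lemma}\label{lem:lowering}
Let $n>0$, and let $D$ be a lowering operator on $\OO$.
\begin{enumerate}
\item The subspace $D^{-1}(\kk z)$ is a line complementary to $\mm$.
\item The only $D$-stable ideals of $\OO$ are $0$ and $\OO$.
\item If $q\ge3$, then $D(\OO)$ generates the algebra $\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
By triangularity, $D(x^{(1)}),\dots,D(x^{(q-1)}),z$ is a basis of $\OO$. So
$D$ induces a bijection $\mm\to\OO/\kk z$, which gives (i). If
$f\in x^{(i)}+F^{i+1}$, then $D^i(f)\in1+\mm$ is a unit, which gives (ii).
For (iii), the last basis vector is $z=-D(x^{(2)})D(x^{(q-1)})$, as observed
in~\cite[Lemma~2.7]{LPX}.
\end{proof}

\subsection{Simple Novikov algebras and their right multiplications}

\begin{definition}
An algebra $(\cN,\circ)$ is a \emph{Novikov algebra} if
$(u\circ v)\circ w$ is symmetric in $v,w$ and the associator
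$(u,v,w)=(u\circ v)\circ w-u\circ(v\circ w)$ is symmetric in $u,v$. It is
\emph{simple} if its product is nonzero and its only ideals are $0$ and
$\cN$. We put $L_uv=u\circ v=R_vu$, and let $\cR(\cN)\subseteq\End(\cN)$ be
the unital algebra generated by all $R_v$.
\end{definition}

For the product~\eqref{eq:GD} and $D=\partial+a$, one has
$(f\circ g)\circ h=fD(g)D(h)$ and $(f,g,h)=-fg\,\partial(D(h))$. So
$\cA(\partial,a)$ is indeed a Novikov algebra.

\begin{lemma}\label{lem:simple}
Let $n>0$, let $\partial$ be a derivation of $\OO$, and let $a\in\OO$.
Suppose that $D=\partial+a$ is lowering and that $D(\OO)$ generates $\OO$.
Then $\cN=\OO(\partial,a)$ is simple, and $\cR(\cN)=\OO$, acting by
multiplication.
\end{lemma}

\begin{proof}
Since $R_g$ is multiplication by $D(g)$, we have $\cR(\cN)=\OO$. An ideal of
$\cN$ is therefore an ideal of $\OO$ stable under $L_1=D\ne0$. Apply
Lemma~\ref{lem:lowering}(ii).
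\end{proof}

A commutative algebra with a derivation $\partial$ is
\emph{$\partial$-simple} if its only $\partial$-stable ideals are zero and
the whole algebra. The next result, and the idea of working with $\cR(\cN)$,
are due to Zhelyabin and Zakharov~\cite{ZZ}; see also~\cite{PZ,PZZ}. We
include a proof.

\begin{proposition}\label{prop:structure}
Let $\cN$ be a simple Novikov algebra with $1<\dim\cN<\infty$, and put
$\cA=\cR(\cN)$. Then $\cA=\kk\oplus\mm$ is commutative and local, and $\cN$
is a free $\cA$-module of rank one. For every $e\in\cN\setminus\mm\cN$, the
map $\partial_e:f\mapsto[L_e,f]$ is a derivation of $\cA$, the algebra $\cA$
is $\partial_e$-simple, and $f\mapsto fe$ is an isomorphism
$\cA(\partial_e,R_e)\to\cN$.
\end{proposition}

\begin{proof}
The first Novikov identity says that $\cA$ is commutative and that
$L_{R_wu}=R_wL_u$. Hence $L_{fu}=fL_u$ for $f\in\cA$. The second identity
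gives
\[
 [L_u,R_w]v=-(u,v,w)=-(v,u,w)=(R_{u\circ w}-R_wR_u)v.
\]
So $\partial_u=[L_u,-]$ preserves $\cA$ for every $u\in\cN$, and it is a
derivation of $\cA$. The same line shows that
\begin{equation}\label{eq:symmetry}
 \partial_u(f)v=\partial_v(f)u\qquad(u,v\in\cN)
\end{equation}
holds for $f=R_w$. By the Leibniz rule it holds for all $f\in\cA$.

Let $f\in\cA$. As $\partial_u(f^p)=0$, the operator $f^p$ commutes with all
left and right multiplications. Its eigenspaces are ideals of $\cN$, so
$f^p=\lambda^p$ for some $\lambda\in\kk$, and $(f-\lambda)^p=0$. Thus
$\cA=\kk\oplus\mm$ with $\mm$ a nilpotent ideal. Moreover $\mm\ne0$.
Otherwise $u\circ v=\chi(v)u$ for a nonzero linear form $\chi$, and
$\ker\chi$ would be a nonzero proper ideal.

It follows that $0\ne\mm\cN\ne\cN$, so $\mm\cN$ is not an ideal. It is
stable under right multiplications, hence not under some $L_u$. Since
$L_u(fv)=fL_uv+\partial_u(f)v$, there is $f\in\mm$ for which $\partial_u(f)$
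is a unit. Now~\eqref{eq:symmetry} gives
$v=\partial_u(f)^{-1}\partial_v(f)u$ for all $v$, so $\cN=\cA u$. A faithful
cyclic module over a commutative ring is free of rank one, and here its
generators are the elements outside $\mm\cN$.

For such a generator $e$ and $f,g\in\cA$, the equality $L_ee=R_ee$ gives
\[
 (fe)\circ(ge)=fL_e(ge)=f\bigl(\partial_e(g)+R_eg\bigr)e.
\]
This is the stated isomorphism. It takes $\partial_e$-stable ideals of $\cA$
to ideals of $\cN$, so $\cA$ is $\partial_e$-simple.
\end{proof}

\section{Normalization of derivations}\label{sec:normalization}

We first read off coordinates from a derivation. The map $\tau$ below is a
truncation of the Taylor homomorphism into Hurwitz series~\cite{Kei}. The
lemma is an explicit form, for a single derivation, of known facts: the
theorem of Harper and Block on differentiably simple
algebras~\cite{Har,Blo}, and Premet's description of generic derivations by
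their characteristic polynomials (see~\cite[\S1.3]{Pre}). A
\emph{$p$-polynomial} is a linear combination of $X,X^p,X^{p^2},\dots$.

\begin{lemma}\label{lem:taylor}
Let $\cA=\kk\oplus\mm$ be a $\partial$-simple commutative local algebra of
finite dimension $q$. Let $\varepsilon:\cA\to\kk$ be the residue map, and
put $t_i=\varepsilon\partial^i$.
\begin{enumerate}
\item The forms $t_0,\dots,t_{q-1}$ are a basis of $\cA^*$. Hence there is a
unique monic polynomial $C=\sum_{m=0}^qc_mX^m$ of degree $q$ with
$\sum_mc_mt_m=0$.
\item $C$ is a $p$-polynomial. In particular, $q=p^n$ for some $n$.
\item The map $\tau(f)=\sum_{i<q}t_i(f)x^{(i)}$ is an algebra isomorphism
$\cA\to\OO(1;n)$, and $\tau\partial\tau^{-1}=K_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $t_i\partial=t_{i+1}$ and, by the Leibniz rule,
\begin{equation}\label{eq:leibniz}
 t_m(fg)=\sum_{i=0}^m\binom mi t_i(f)\,t_{m-i}(g).
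\end{equation}

(i) The common kernel of all $t_i$ is therefore a $\partial$-stable ideal.
It does not contain $1$, so it is zero, and the $t_i$ span $\cA^*$. If $t_d$
lies in the span of $t_0,\dots,t_{d-1}$, then composing with $\partial$
shows that all later $t_i$ do too. So the first $q$ forms are a basis.

(ii) Let $f_0,\dots,f_{q-1}$ be the dual basis, and take $i,j\ge1$ with
$i+j\le q$. Since $t_0(f_i)=t_0(f_j)=0$, formula~\eqref{eq:leibniz} shows,
for $0\le m\le q$, that $t_m(f_if_j)$ equals $\binom mi$ if $m=i+j$ and is
zero otherwise. Evaluating $\sum_mc_mt_m=0$ at $f_if_j$ gives
\[
 c_{i+j}\binom{i+j}{i}=0.
\]
Thus if $m\ge1$ and $c_m\ne0$, then $(1+X)^m=1+X^m$ in $\kk[X]$, so $m$ is a
power of $p$. Evaluating at $1$ gives $c_0=0$.

(iii) The map $\tau$ is bijective by (i) and multiplicative
by~\eqref{eq:leibniz}. Since $t_q=-\sum_{i<q}c_it_i$, we have
$\tau(\partial(f_i))=\sum_{m<q}t_{m+1}(f_i)x^{(m)}=x^{(i-1)}-c_iz$, while
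$\tau(f_i)=x^{(i)}$.
\end{proof}

The derivation $\partial_e$ depends on the generator $e$. We now single out
one generator, up to a scalar.

\begin{definition}
In the setting of Proposition~\ref{prop:structure}, an element $e\in\cN$ is
\emph{normalized} if
\[
 e\notin\mm\cN\qquad\text{and}\qquad(\mm\cN)\circ e=0.
\]
We then write $P_e(X)=\det(X-L_e)$.
\end{definition}

The second condition says that $\mm R_e=0$. Isomorphisms of Novikov algebras
preserve normalized elements and their polynomials. For a monic polynomial
$P$ of degree $p^n$, let $\cN_P$ be the space $\OO(1;n)$ with the product
$f\circ g=fK_P(g)$.

\begin{proposition}\label{prop:companion}
Let $\cN$ be a simple Novikov algebra with $1<\dim\cN<\infty$.
\begin{enumerate}
\item $\cN$ has a normalized element, unique up to a nonzero scalar.
\item Let $e$ be normalized, and let $C$ and $\tau$ be attached to
$(\cR(\cN),\partial_e)$ by Lemma~\ref{lem:taylor}. Then $\tau(R_e)=\beta z$
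for some $\beta\in\kk$, and $P_e=C-\beta$. There is an isomorphism
$\cN\to\cN_{P_e}$ sending $e$ to $1$.
\item The only automorphism of $\cN$ fixing a normalized element is the
identity.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\cA=\cR(\cN)$, and let $e$ be any generator of the $\cA$-module $\cN$.
By Proposition~\ref{prop:structure} and Lemma~\ref{lem:taylor}, the map
$fe\mapsto\tau(f)$ is an isomorphism
\begin{equation}\label{eq:model}
 \cN\longrightarrow\OO(K_C,a),\qquad a=\tau(R_e).
\end{equation}
It sends $e$ to $1$ and $\mm\cN$ onto $\mm$.

(i) Put $D=K_C+a$. By~\eqref{eq:socle}, an element $g$ of $\OO(K_C,a)$ is
normalized exactly when $g\notin\mm$ and $D(g)\in\kk z$. As $D$ is lowering,
the claim is Lemma~\ref{lem:lowering}(i).

(ii) If $e$ itself is normalized, then $\mm a=0$, so $a=\beta z$ and
$D=K_{C-\beta}$. Thus the target of~\eqref{eq:model} is $\cN_{C-\beta}$. The
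operator $L_e$ corresponds to $L_1=K_{C-\beta}$, whose characteristic
polynomial is $C-\beta$.

(iii) Suppose that an automorphism $\phi$ fixes $e$. Conjugation by $\phi$
is an automorphism $\sigma$ of $\cA$ commuting with $\partial_e$, and
$\varepsilon\sigma=\varepsilon$ because $\cA$ is local. So $t_i\sigma=t_i$
for all $i$, whence $\sigma=\Id$ and $\phi(fe)=\sigma(f)e=fe$.
\end{proof}

\section{Classification of simple algebras}\label{sec:classification}

By Proposition~\ref{prop:companion}, a simple algebra is determined by the
polynomial $P_e$. It remains to compute this polynomial for
$\cN(\alpha,\beta)$.

\subsection{Normal forms}

For $n=1$, the next lemma is Hochschild's formula~\cite[Theorem~25.5]{Mat}.
Its proof combines Fa\`a di Bruno's expansion with the standard method of
deriving congruences from a group action (see, for example,~\cite{RS}).

\begin{lemma}\label{lem:hochschild}
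Let $\partial$ be a derivation of a commutative $\kk$-algebra $\cA$, let
$u\in\cA$, and put $d=u\partial$. Then
\[
 d^{p^n}=\sum_{j=0}^n\bigl(d^{p^j-1}(u)\bigr)^{p^{n-j}}\,\partial^{p^{n-j}}.
\]
\end{lemma}

\begin{proof}
For $m\ge1$ and $f\in\cA$ we have
\[
 d^m(f)=\sum_\Pi\Bigl(\prod_{B\in\Pi}d^{|B|-1}(u)\Bigr)\partial^{|\Pi|}(f),
\]
where $\Pi$ runs over the partitions of an $m$-element set into nonempty
blocks. This follows by induction on $m$. Applying $d$ to the factor indexed
by $B$ corresponds to adding the new element to $B$, and applying it to
$\partial^{|\Pi|}(f)$ corresponds to making the new element a block of its
own.

Take the set to be $\mathbb Z/p^n\mathbb Z$. This group acts on its
partitions by translation, and the summand is constant on each orbit. An
orbit with more than one element has size divisible by $p$, so only the
fixed partitions contribute. In a fixed partition, the block containing $0$
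is a subgroup and the blocks are its cosets. There is one subgroup of order
$p^j$ for each $0\le j\le n$, and it has $p^{n-j}$ cosets.
\end{proof}

\begin{proposition}\label{prop:models}
Let $p>2$ and $n>0$. The algebra $\cN(\alpha,\beta)$ is simple, the element
$s_\alpha=1-\sum_{j=1}^n\alpha_jx^{(p^j-1)}$ is normalized, and
$P_{s_\alpha}$ is the polynomial
\[
 P_{\alpha,\beta}(X)=X^{p^n}+\sum_{j=1}^n\alpha_j^{p^{n-j}}X^{p^{n-j}}-\beta.
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:lowering}(iii) and~\ref{lem:simple}, the algebra is
simple and its right multiplications generate $\OO$. Write
$s=s_\alpha=1-w$, so that $w\in\mm$ and
$b_{\alpha,\beta}=\delta(w)+\beta z$.

The last base-$p$ digits of $p^i+p^j-2$ and $p^i-1$ are $p-2$ and $p-1$. By
Lucas's congruence, $x^{(p^i-1)}x^{(p^j-1)}=0$ for $i,j\ge1$, and so
$w^2=0$. Differentiating and using $p>2$, we get $w\delta(w)=0$. Therefore
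$R_s$ is multiplication by
\[
 \delta(s)+b_{\alpha,\beta}s=-\delta(w)+\bigl(\delta(w)+\beta z\bigr)(1-w)=\beta z,
\]
and $s$ is normalized.

Since $L_s=s(\delta+b_{\alpha,\beta})$, the associated derivation is
$\partial_s=s\delta$. It is lowering, so $t_i(z)=0$ for $i<q-1$ and
$t_{q-1}(z)=1$. Thus $\tau(R_s)=\tau(\beta z)=\beta z$.

To find $C$, note that $\delta=u\partial_s$ with $u=s^{-1}=1+w$, and that
$\delta^q=0$. The constant term of $\delta^{p^j-1}(u)$ is $1$ for $j=0$ and
$\alpha_j$ for $1\le j\le n$. Taking constant terms in
Lemma~\ref{lem:hochschild} gives
\[
 0=t_{p^n}+\sum_{j=1}^n\alpha_j^{p^{n-j}}t_{p^{n-j}}.
\]
This relation defines $C$, and Proposition~\ref{prop:companion}(ii) gives
$P_s=C-\beta=P_{\alpha,\beta}$.
\end{proof}

For $c\in\kk^\times$, let $\rho_c$ be the automorphism
$x^{(i)}\mapsto c^ix^{(i)}$ of $\OO$.

\begin{theorem}[Theorem A]\label{thm:A}
Let $p>2$. The algebras $\cN(\alpha,\beta)$ are simple, and every
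finite-dimensional simple Novikov algebra is isomorphic to one of them. For
fixed $n$, the isomorphisms $\cN(\alpha,\beta)\to\cN(\alpha',\beta')$ are
exactly the maps $\phi_c=c^{-1}\rho_c$, where $c\in\kk^\times$
satisfies~\eqref{eq:scaling}.
\end{theorem}

\begin{proof}
A one-dimensional simple algebra is isomorphic to $\kk$, which has no
nontrivial automorphism, and for $n=0$ condition~\eqref{eq:scaling} says
$c=1$. We may therefore assume that all dimensions exceed one. Simplicity of
$\cN(\alpha,\beta)$ is part of Proposition~\ref{prop:models}.

Let $\cN$ be simple, with normalized element $e$. By
Proposition~\ref{prop:companion}(ii) and Lemma~\ref{lem:taylor}(ii), $P_e$
is a monic $p$-polynomial minus a constant. As $\kk$ is perfect,
$P_e=P_{\alpha,\beta}$ for some $\alpha,\beta$.
Propositions~\ref{prop:companion}(ii) and~\ref{prop:models} now give
$\cN\cong\cN_{P_{\alpha,\beta}}\cong\cN(\alpha,\beta)$.

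Suppose that $c$ satisfies~\eqref{eq:scaling}. Then
$b_{\alpha',\beta'}=c\rho_c(b_{\alpha,\beta})$, and also
$\delta\rho_c=c\rho_c\delta$. Hence
$\phi_c(f)\circ\phi_c(g)=\phi_c(f\circ g)$, so $\phi_c$ is an isomorphism.
It sends $cs_\alpha$ to $s_{\alpha'}$.

Conversely, let $\phi:\cN(\alpha,\beta)\to\cN(\alpha',\beta')$ be an
isomorphism. By Proposition~\ref{prop:companion}(i),
$\phi(cs_\alpha)=s_{\alpha'}$ for some $c\in\kk^\times$. Therefore
\[
 P_{\alpha',\beta'}(X)=\det(X-cL_{s_\alpha})=c^{p^n}P_{\alpha,\beta}(X/c).
\]
Comparing coefficients and extracting $p^{n-j}$-th roots
gives~\eqref{eq:scaling}. Finally, $\phi_c^{-1}\phi$ fixes $cs_\alpha$, so
$\phi=\phi_c$ by Proposition~\ref{prop:companion}(iii).
\end{proof}

\subsection{Further properties}

Sections~\ref{sec:GD} and~\ref{sec:normalization} do not use $p>2$. The
companion forms thus give a classification in every positive characteristic.

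\begin{corollary}\label{cor:all-p}
Let $p>0$. Up to isomorphism, the simple Novikov algebras of finite
dimension $q>1$ are the algebras $\cN_P$ with $P=C-\beta\ne X^2$, where $C$
is a monic $p$-polynomial of degree $q$ and $\beta\in\kk$. Two of them,
$\cN_P$ and $\cN_{P'}$, are isomorphic if and only if $P'(X)=c^qP(X/c)$ for
some $c\in\kk^\times$.
\end{corollary}

\begin{proof}
Write $C=\sum_ic_iX^i$. The operator $K_C=\delta-z\sum_{i<q}c_i\delta^i$ is
a derivation, because each $\delta^{p^j}$ is one. So $\cN_P=\OO(K_C,\beta z)$
is a Novikov algebra. If $q\ge3$, then $K_P(\OO)$ generates $\OO$ by
Lemma~\ref{lem:lowering}(iii). If $q=2$, then $K_P(\OO)$ is spanned by
$\beta x$ and $1-c_1x$, so it generates $\OO$ unless $P=X^2$. In that
exceptional case $\kk1$ is an ideal of $\cN_P$. In all other cases
Lemma~\ref{lem:simple} shows that $\cN_P$ is simple and that $1$ is
normalized, with $P_1=P$. Both assertions now follow from
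Proposition~\ref{prop:companion} and the identity $P_{ce}(X)=c^qP_e(X/c)$.
\end{proof}

\section{Classification of irreducible bimodules}\label{sec:bimodules}

Fix $\cN=\cN(\alpha,\beta)$ with $n\ge0$, and put
$D=\delta+b_{\alpha,\beta}$. Then $D(\OO)$ generates $\OO$, by
Lemma~\ref{lem:lowering}(iii) if $n>0$ and trivially if $n=0$.

\begin{definition}
A \emph{bimodule} over $\cN$ is a vector space $V$ with linear maps
$\ell,r:\cN\to\End(V)$ such that, for all $f,g\in\cN$,
\begin{align}
 \ell(f\circ g)&=r(g)\ell(f),& [r(f),r(g)]&=0,\label{eq:B1}\\
 [\ell(f),\ell(g)]&=\ell(f\circ g-g\circ f),&
 [\ell(f),r(g)]&=r(f\circ g)-r(g)r(f).\label{eq:B2}
\end{align}
It is \emph{nontrivial} if $(\ell,r)\ne(0,0)$, and \emph{irreducible} if
$V\ne0$ and the only subspaces stable under both actions are $0$ and $V$.
\end{definition}

The following lemma is~\cite[Lemma~5.2]{LPX}, with essentially the same
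proof.

\begin{lemma}\label{lem:reconstruction}
Let $V$ be a nontrivial irreducible bimodule, and put $T=\ell(1)$. There is
a unital homomorphism $\pi:\OO\to\End(V)$ such that, for all $f\in\OO$,
\[
 \ell(f)=\pi(f)T,\qquad r(f)=\pi(D(f)),\qquad [T,\pi(f)]=\pi(\delta(f)).
\]
\end{lemma}

\begin{proof}
Suppose first that $\ell=0$. By~\eqref{eq:B1} and~\eqref{eq:B2}, $r$ is a
nonzero homomorphism from $\cN$ to a commutative algebra. By simplicity,
$\cN$ is commutative. This forces $n=0$, since otherwise
$1\circ x-x\circ1=1$. Then $r(1)$ is a nonzero idempotent whose image is a
subbimodule. So $r(1)=\Id$, and we take $\pi(1)=\Id$.

Now let $\ell\ne0$. The sum of the subspaces $\ell(g)V$ is a subbimodule
by~\eqref{eq:B1}, so it is $V$. Hence, for each $f\in\OO$, at most one
operator $\pi(f)$ satisfies
\[
 \pi(f)\ell(g)=\ell(fg)\qquad\text{for all }g\in\OO.
\]
The elements $f$ for which $\pi(f)$ exists form a subalgebra, on which $\pi$
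is a unital homomorphism. By~\eqref{eq:B1}, this subalgebra contains every
$D(h)$, with $\pi(D(h))=r(h)$. It is therefore $\OO$. Taking $g=1$ gives
$\ell(f)=\pi(f)T$. Finally, \eqref{eq:B2} gives
$[T,\ell(g)]=\ell(\delta(g))$, so
\[
 [T,\pi(f)]\ell(g)=[T,\ell(fg)]-\pi(f)[T,\ell(g)]
 =\ell\bigl(\delta(fg)-f\delta(g)\bigr)=\ell(\delta(f)g).
\]
By uniqueness, $[T,\pi(f)]=\pi(\delta(f))$.
\end{proof}

\begin{theorem}[Theorem B]\label{thm:B}
The $\cM(\alpha,\beta,\lambda)$, $\lambda\in\kk$, are pairwise nonisomorphic
nontrivial irreducible $\cN$-bimodules of dimension $p^n$. Every nontrivial
irreducible $\cN$-bimodule is isomorphic to one of them.
\end{theorem}

\begin{proof}
In~\eqref{eq:module} we have $\ell(f)=f(\delta+\lambda)$, and $r(f)$ is
multiplication by $D(f)$. The identities~\eqref{eq:B1} are then clear,
and~\eqref{eq:B2} follows from
\begin{align*}
 f\delta(g)-g\delta(f)&=f\circ g-g\circ f,\\
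 f\delta(D(g))&=D(f\circ g)-D(g)D(f).
\end{align*}
The bimodule is nontrivial since $D\ne0$. A subbimodule is stable under
multiplication by $D(\OO)$, so it is an ideal of $\OO$, and it is stable
under $\ell(1)=\delta+\lambda$. Irreducibility follows from
Lemma~\ref{lem:lowering}(ii), the case $n=0$ being trivial. As $\delta$ is
nilpotent, $\lambda$ is the only eigenvalue of $\ell(1)$, so it is an
invariant of the bimodule.

Let $V$ be any nontrivial irreducible bimodule, with $T$ and $\pi$ as in
Lemma~\ref{lem:reconstruction}. Every subspace stable under $T$ and
$\pi(\OO)$ is a subbimodule. For $0\ne v\in V$, the commutator relation
shows that $\sum_iT^i\pi(\OO)v$ is such a subspace. Thus $V$ is a nonzero
finitely generated $\kk[T]$-module. It has a simple quotient, so
$(T-\lambda)V\ne V$ for some $\lambda\in\kk$.

The operator $(T-\lambda)^q=T^q-\lambda^q$ commutes with $\pi(\OO)$, because
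\[
 [T^q,\pi(f)]=(\ad T)^q(\pi(f))=\pi(\delta^q(f))=0.
\]
Its image is therefore a proper subbimodule, and so it is zero. Hence
$Tw=\lambda w$ for some $w\ne0$, and then
$T\pi(f)w=\pi(\delta(f)+\lambda f)w$ for all $f\in\OO$. By
Lemma~\ref{lem:reconstruction}, the map $f\mapsto\pi(f)w$ is a nonzero
homomorphism of bimodules $\cM(\alpha,\beta,\lambda)\to V$. Both bimodules
are irreducible, so it is an isomorphism.
\end{proof}

\end{document}
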